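\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\title[$C^k$-sufficiency of jets]{$C^k$-sufficiency of jets of real map germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A jet is $C^k$-sufficient if any two of its realisations differ by a $C^k$ change of coordinates in the source. Sufficient jets have long been characterised for $k=0$ and for $k=\infty$. We characterise them for every finite $k\ge1$, in all dimensions. For $C^r$ realisations of an $r$-jet the criterion is a \L ojasiewicz inequality on configurations of a bounded number of points. For smooth or analytic realisations it is Mather's criterion, with $C^k$ vector fields in place of smooth ones. Both criteria are semialgebraic.

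Their necessity comes from the following fact. If the members of an analytic family are equivalent by $C^k$ diffeomorphisms with trivial $k$-jets, then the family is infinitesimally $C^k$ trivial, however these diffeomorphisms depend on the parameter.
\end{abstract}

\maketitle

By theorems of Kuiper \cite{kuiper}, Kuo \cite{kuo}, and Bochnak and \L ojasiewicz \cite{BL}, all $C^r$ function germs with a given $r$-jet $z$ are topologically equivalent if and only if $|\nabla z(p)|\ge c|p|^{r-1}$ near the origin. For mappings see \cite{BK}, and for a recent account \cite{bekkakoike}. The same question for smooth equivalence is answered by Mather's theory \cite{mather}.

For equivalence of finite class $C^k$, $k\ge1$, sufficient conditions were given by Kuiper \cite{kuiper} and Takens \cite{takens}, and for weighted homogeneous germs by Ruas and Saia \cite{ruassaia}; see also the survey \cite{wall}. They bound the order of $C^k$-determinacy from above. We know of no published condition that is both necessary and sufficient, even for $k=1$ and functions of two variables. In this paper we give such conditions.

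Two germs $f,g:(\R^n,0)\to(\R^l,0)$ are \emph{$C^k$ equivalent} if $f=g\circ h$ for a $C^k$ diffeomorphism germ $h$ of $(\R^n,0)$. We identify an $r$-jet with a polynomial map $z$ of degree at most $r$, $z(0)=0$. It is \emph{$C^k$-sufficient in $C^s$ maps} if every $C^s$ germ with $r$-jet $z$ is $C^k$ equivalent to $z$. Throughout, $k\ge1$ is an integer and $N=N(n,k)$ is the finiteness number of Theorem \ref{FIL} below.

\begin{thm}\label{main}
Let $z$ be an $r$-jet of maps $(\R^n,0)\to(\R^l,0)$ and let $1\le k\le r$. The following conditions are equivalent:
\begin{enumerate}
\item $z$ is $C^k$-sufficient in $C^r$ maps.
\item On a punctured neighbourhood of the origin the matrix $Dz$ has a $C^k$ right inverse $V$ such that
$$|D^jV(p)|\le C|p|^{k-r-j},\qquad 0\le j\le k .$$
\item There is $c>0$ such that for all small $\tau>0$, all points $p_1,\dots,p_N$ with $\tau/2\le|p_i|\le2\tau$, and all $a_1,\dots,a_N\in\R^l$,
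$$\sup_v\ \sum_i a_i\cdot Dz(p_i)v(p_i)\ \ge\ c\,\tau^r\,|a_1+\dots+a_N| .$$
Here $v$ runs over the $C^k$ vector fields on $\R^n$ with $|D^jv|\le\tau^{k-j}$ for $0\le j\le k$.
\end{enumerate}
\end{thm}

For a function and a single point, (3) reads $|\nabla z(p)|\ge c|p|^{r-k}$, and for $k=1$ this is the Kuiper--Kuo condition. One point does not suffice, see subsection \ref{examples}.

\subsection{The exponent $L_k$}
For $a\in\R$ let $O_k(a)$ be the class of $C^k$ maps $u$ on a punctured neighbourhood of $0\in\R^n$ such that $D^ju=O(|p|^{a-j})$ for $0\le j\le k$. Define $o_k(a)$ in the same way. Thus $o_k(k)$ consists of the $C^k$ germs with zero $k$-jet. We call a $C^k$ diffeomorphism germ $h$ \emph{flat} if $h-\id\in o_k(k)$, and two germs \emph{flatly equivalent} if they are equivalent by a flat diffeomorphism.

For an analytic germ $g:(\R^n,0)\to(\R^l,0)$ set
$$L_k(g)=\inf\{L\,;\ Dg\text{ has a right inverse in }O_k(k-L)\}\in[k,\infty].$$
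For a function, the same formula with $k=0$ gives the \L ojasiewicz exponent of the gradient. We shall see that $L_k(g)$, when finite, is rational and attained. Theorem \ref{main} is a consequence of the following result.

\begin{thm}\label{exponent}
Let $g$ be an analytic germ and let $L\ge k$ be real. The following conditions are equivalent:
\begin{enumerate}
\item $L_k(g)\le L$.
\item $g+\varphi$ is flatly equivalent to $g$ for every $\varphi\in o_k(L)$.
\item $g+\varphi$ is $C^k$ equivalent to $g$ for every $\varphi\in\bigcap_j o_j(L)$.
\end{enumerate}
Moreover, $C^k$ equivalent analytic germs have the same exponent $L_k$.
\end{thm}

\subsection{Smooth and analytic realisations}
A smooth perturbation may be removed with the help of the $k$-jet of the diffeomorphism, so the criterion takes a different form. Let $\mathcal H$ be the space of homogeneous polynomial maps $\R^n\to\R^l$ of degree $r+1$.

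\begin{thm}\label{smooth}
Let $z$ be an $r$-jet and let $k\ge1$. The following conditions are equivalent:
\begin{enumerate}
\item $z$ is $C^k$-sufficient in $C^\infty$ maps.
\item $z$ is $C^k$-sufficient in analytic maps.
\item All the germs in $z+\mathcal H$ are $C^k$ equivalent.
\item For every $g\in z+\mathcal H$ and every $H\in\mathcal H$ there is a $C^k$ vector field $v$ with $v(0)=0$ and $Dg\,v=H$.
\end{enumerate}
\end{thm}

Thus the order of $C^k$-determinacy of a smooth germ is the least $r$ for which its $r$-jet satisfies (4). The remaining classes of realisations are covered by the next statement.

\begin{cor}\label{allclasses}
Let $s\ge\max(k,r)$ be an integer. An $r$-jet $z$ is $C^k$-sufficient in $C^s$ maps if and only if it is $C^k$-sufficient in $C^\infty$ maps and $L_k(z)\le s$. For each such $s$, and for $s=\infty$, the sufficient $r$-jets form a semialgebraic set.
\end{cor}

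\subsection{From diffeomorphisms to vector fields}
The sufficiency of our conditions is shown in the usual way, by integrating vector fields. The new part is their necessity, and there are two obstacles to it. We are given diffeomorphisms that need not depend continuously on the realisation, so they cannot be differentiated. Moreover, a $C^k$ diffeomorphism sends a $C^k$ vector field only to a $C^{k-1}$ one, so the conditions are not evidently invariant. Both obstacles are overcome by results of the following type, which may be compared with the criterion of L\^e and Saito \cite{lesaito} for $\mu$-constant families.

\begin{thm}\label{family}
Let $f_t:(\R^n,0)\to(\R^l,0)$, $t\in(\R,0)$, be an analytic family such that $Df_0$ is surjective off the origin. Suppose that $f_t$ is flatly equivalent to $f_0$ for a sequence of nonzero values of $t$ tending to $0$. Then $\partial_tf_t|_{t=0}=Df_0\,v$ for a vector field $v\in o_k(k)$.
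\end{thm}

By the finiteness principle of Fefferman, Israel and Luli \cite{FIL}, an obstruction to the existence of $v$ is an almost critical point of a function $\sum a_i\cdot f_0(p_i)$ on a space of configurations. We show that the corresponding almost critical value is stationary in $t$. To this end we simplify the function by a sequence of weighted blowings-up, chosen so that the given diffeomorphisms lift at every step to maps close to the identity.

The induction uses Hironaka's maximal contact, in the elementary form found in \cite[\S4]{BM}. For functions of two variables, Koike and Parusi\'nski lifted blow-analytic equivalences through successive blowings-up in \cite{KP1}, and compared rescaled Taylor expansions in horns under $C^1$ equivalence in \cite{KP2}. Invariants obtained from the values of a function on several arcs go back to Henry and Parusi\'nski \cite{HP}. Our small maps are an archimedean counterpart of Halupczok's risometries \cite{halupczok}.

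\subsection{Examples}\label{examples}
Let $g=\sum\pm x_i^{d_i}$ with $d_i\ge2$, and $d=\max d_i$. Patching the fields $(\partial_ig)\inv\partial_i$ by a partition of unity homogeneous of degree $0$ gives $L_k(g)\le d+k-1$. The size of $\nabla g$ on the axes shows that equality holds. In particular a nondegenerate quadratic form, regarded as an $r$-jet, is $C^{r-1}$-sufficient but not $C^r$-sufficient in $C^r$ functions.

Let $g=x^3-3xy^{2a}$, $a\ge1$, and suppose that $Dg\,v=1$. On the curves $x=\pm y^a$ the second component of $v$ equals $\mp y^{1-3a}/6a$. By the mean value theorem $L_k(g)\ge4a+k-2$. Equality follows by patching the field $(-y^{-2a}/3,\,-xy^{1-4a}/6a)$ on $|x|\le3|y|$ with $(1/g_x,0)$ on $|x|\ge2|y|$. The germ $x^3+y^{3a}$ has the same weights and the same \L ojasiewicz exponent, but its exponent $L_k$ is $3a+k-1$.

\subsection{Open questions}
We treat only right equivalence. We do not know whether similar criteria hold for contact or right-left equivalence of class $C^k$. It would also be interesting to find the least number of points needed in condition (3) of Theorem \ref{main}.

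%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{prelim}

Subanalytic means globally subanalytic. We use definable choice and the fact that a subanalytic function of small $\tau>0$ is a convergent Puiseux series, with finitely many negative exponents, see \cite{DM}.

\subsection{Flat equivalence}
The classes $O_k(a)$ and $o_k(a)$ are preserved by composition with $C^k$ diffeomorphism germs, and $O_k(a)\,o_k(b)\subset o_k(a+b)$. Let $\cP$ be the set of polynomial maps $P:\R^n\to\R^n$ of degree at most $k$ with $P(0)=0$ and $DP(0)$ invertible. The flat diffeomorphisms form a group, and every $C^k$ diffeomorphism germ is of the form $P\circ h$ with $P\in\cP$ and $h$ flat.

\begin{lem}\label{flow}
Suppose that $Dg$ has a right inverse $V\in O_k(k-L)$, and let $\varphi\in o_k(L)$. Then $g+\varphi=g\circ h$ with $h$ flat.
\end{lem}

\begin{proof}
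Let $h(p)=\gamma(1)$, where $\gamma'=V(\gamma)\varphi(p)$ and $\gamma(0)=p$. Then $(g\circ\gamma)'=\varphi(p)$, so $g\circ h=g+\varphi$. To see that $h$ is defined and flat, write $p=\tau x$, $\gamma=\tau y$, with $1/2\le|x|\le2$. The equation becomes $y'=V_\tau(y)\varphi_\tau(x)$, where
$$V_\tau(y)=\tau^{L-k}V(\tau y),\qquad \varphi_\tau(x)=\tau^{k-L-1}\varphi(\tau x).$$
On $1/4\le|y|\le4$ the $C^k$ norm of $V_\tau$ is bounded, and that of $\varphi_\tau$ is $o(\tau^{k-1})$. So the solution exists up to time $1$ and is bounded in $C^k$ as a function of $x$. Hence $y(1)-x=\int_0^1V_\tau(y(t))\varphi_\tau(x)\,dt$ has $C^k$ norm $o(\tau^{k-1})$. This means that $h-\id\in o_k(k)$.
\end{proof}

\subsection{The linear equation on finite sets}\label{finite}
Let $S_\tau=\{\tau/2\le|p|\le2\tau\}$. For a vector field $v$ of class $C^{k-1,1}$ on $\R^n$ put
$$\|v\|_\tau=\max_{0\le j\le k}\tau^{j-k}\|D^jv\|_{L^\infty}.$$
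The following theorem is proved in \cite{FIL} for $\tau=1$. The general case follows by scaling.

\begin{thm}[Fefferman, Israel, Luli]\label{FIL}
There are constants $N$ and $C$, depending only on $n$ and $k$, with the following property. Let $E\subset\R^n$ and let $K(p)\subset\R^n$, $p\in E$, be closed convex sets. Suppose that for every subset of $E$ with at most $N$ points there is a field $v$ with $\|v\|_\tau\le1$ and $v(p)\in K(p)$ on this subset. Then there is a field $v$ with $\|v\|_\tau\le C$ and $v(p)\in K(p)$ on $E$.
\end{thm}

By a \emph{configuration} we mean a tuple $\mathbf p=(p_i)$ of at most $N$ distinct points of $S_\tau$. For a tuple of vectors $\xi=(\xi_i)$ let $\|\xi\|_{\tau,\mathbf p}^2$ be the minimum of
$$\sum_{j<k}\Big(\sum_i\tau^{2(j-k)}|D^jQ_i(p_i)|^2+\sum_{i\ne i'}|p_i-p_{i'}|^{2(j-k)}|D^j(Q_i-Q_{i'})(p_i)|^2\Big)$$
over polynomial maps $Q_i$ of degree less than $k$ with $Q_i(p_i)=\xi_i$. This defines a Euclidean norm that depends semialgebraically on $(\tau,\mathbf p)$. By Whitney's extension theorem
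\begin{equation}\label{whitney}
\|\xi\|_{\tau,\mathbf p}\asymp\inf\{\|v\|_\tau\,;\ v(p_i)=\xi_i\text{ for all }i\},
\end{equation}
with constants depending only on $n$ and $k$. Here $v$ may be required to be of class $C^k$.

Let $g$ and $\varphi$ be analytic germs with values in $\R^l$, and let $\mathbf a=(a_i)$, $a_i\in\R^l$. Define
\begin{align*}
\Lambda_g(\tau,\mathbf p,\mathbf a)&=\max\Big\{\sum a_i\cdot Dg(p_i)\xi_i\,;\ \|\xi\|_{\tau,\mathbf p}\le1\Big\},\\
\nu_{g,\varphi}(\tau)&=\sup_{\mathbf p,\mathbf a}\Big\{\sum a_i\cdot\varphi(p_i)\,;\ \Lambda_g(\tau,\mathbf p,\mathbf a)\le1\Big\}\in[0,\infty].
\end{align*}
These functions are subanalytic. By duality, for fixed $\mathbf p$ the supremum over $\mathbf a$ is the least norm of a solution $\xi$ of the equations $Dg(p_i)\xi_i=\varphi(p_i)$. It is infinite if there is no solution.

\begin{lem}\label{linear}
Write $\nu=\nu_{g,\varphi}$.
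\begin{enumerate}
\item[(a)] If $Dg\,v=\varphi$ has a solution in $O_k(k-L)$, then $\nu=O(\tau^{-L})$.
\item[(b)] The converse holds if $Dg$ is surjective off the origin. In this case, if $\nu\to0$, there is a solution in $o_k(k)$.
\item[(c)] If $\nu\ge c\tau^{-L}$ for small $\tau$, with $c>0$ and $L\in\Q$, then there are subanalytic $\mathbf p(\tau)$, $\mathbf a(\tau)$ such that $\sum a_i\cdot\varphi(p_i)=1$ and $\Lambda_g(\tau,\mathbf p,\mathbf a)=O(\tau^L)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), multiply $v$ by a cut-off function of $|p|/\tau$ and use \eqref{whitney}. Part (c) follows from definable choice.

We show (b). Theorem \ref{FIL} gives a solution $v$ on $S_\tau$ with $\|v\|_\tau=O(\tau^{-L})$. Let $v_\delta=v*\eta_\delta$ be its mollification. On the shell $2\tau/3\le|p|\le3\tau/2$ the error $E_\delta=\varphi-Dg\,v_\delta$ equals
$$(\varphi-\varphi*\eta_\delta)(p)+\int\big(Dg(p-y)-Dg(p)\big)v(p-y)\eta_\delta(y)\,dy .$$
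For fixed $\tau$ it tends to $0$ in $C^k$ as $\delta\to0$. Let $R$ be a smooth right inverse of $Dg$ on $S_\tau$. For small $\delta$ the field $v_\delta+RE_\delta$ is a smooth solution on the smaller shell, with bounds of the same order. We patch these solutions by a dyadic partition of unity. Finally, if $\nu\to0$ then $\nu=O(\tau^\eps)$ for some $\eps>0$, and $O_k(k+\eps)\subset o_k(k)$.
\end{proof}

Apply the lemma to the constant maps $\varphi=e$, where $e$ runs over a basis of $\R^l$. If all $\nu_{g,e}$ are finite then $Dg$ is surjective off the origin. Therefore
\begin{equation}\label{Lnu}
L_k(g)\le L\quad\Longleftrightarrow\quad\nu_{g,e}=O(\tau^{-L})\text{ for all }e,
\end{equation}
and $L_k(g)$, if finite, is rational and attained.

\subsection{Generic parameters}
We call a subset $\Theta$ of an analytic manifold \emph{analytically dense at $\theta_0$} if every analytic function germ at $\theta_0$ that vanishes on $\Theta$ is zero. No regularity of $\Theta$ is assumed.

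\begin{lem}\label{generic}
Let $\Theta\subset\R^a\times\R^b$ be a set whose image under the projection $\pi$ to $\R^a$ is all of $\R^a$. Then there are a locally closed analytic submanifold $W$ and a point $\theta_0\in\Theta\cap W$ such that $\pi|_W$ is a submersion at $\theta_0$ and $\Theta\cap W$ is analytically dense in $W$ at $\theta_0$.
\end{lem}

\begin{proof}
Choose $W$ of the least dimension such that $\pi(\Theta\cap W)$ is not a null set. The points of $\Theta\cap W$ at which this set is not analytically dense are covered by countably many nowhere dense local analytic subsets of $W$. Hence they are covered by countably many analytic submanifolds of smaller dimension, and their projection is null. The critical values of $\pi|_W$ form a null set by Sard's theorem. So some point of $\Theta\cap W$ has both properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

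\section{Small maps and charts}\label{small}

In sections \ref{small}--\ref{critical} we fix a sequence $\cT$ of positive numbers tending to $0$, and a subset $\Theta$ of a Euclidean space that is analytically dense at $0$. Let $x=(x_1,\dots,x_d)$ and
$$\cA=\cA_d=\bigcup_{j\ge1}\R\{\tau^{1/j},\theta,x\},\qquad\cK=\cK_d=\cA_d[1/\tau].$$
We write $F\in\cA$, $F\in\cK$ also for vectors and matrices with entries in these rings. We denote by $F_\theta$ the function of $(\tau,x)$ obtained by fixing $\theta$, and usually omit $\tau$. The \emph{reduction} of $F\in\cA$ is $\bar F=F|_{\tau=0}$.

Estimates refer to $\tau\to0$ in $\cT$. They are asserted for each fixed $\theta\in\Theta$ close to $0$, uniformly for $x$ in a neighbourhood of the origin. This neighbourhood is independent of $\tau$. It may depend on $\theta$, and we shrink it when necessary. For a Puiseux series in $\tau$, a bound by a power of $\tau$ along $\cT$ holds for all small $\tau$.

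\subsection{Small maps}
A \emph{weight} is a vector $\beta\in\Q^d$. Let $\tau^\beta$ be the diagonal matrix with entries $\tau^{\beta_i}$, and put
$$|x|_\beta=|\tau^\beta x|,\qquad\beta_*=\max\beta_i .$$
In this norm a neighbourhood of the origin is a box with sides of length about $\tau^{\beta_i}$. We call the variable $x_i$ \emph{short} if $\beta_i=\beta_*$, and \emph{long} otherwise.

\begin{defn}
A \emph{small map of weight $\beta$} is a collection $h$ of maps $h_\theta=h_{\theta,\tau}$, for $\theta\in\Theta$ and small $\tau\in\cT$, from a neighbourhood of $0\in\R^d$ to $\R^d$, such that
\begin{equation}\label{smallmap}
h_\theta(x)-x=o(1),\qquad|h_\theta(x)-h_\theta(y)-(x-y)|_\beta=o(|x-y|_\beta).
\end{equation}
\end{defn}

The dependence of $h$ on $\tau$ and $\theta$ is otherwise arbitrary. If $x=(w,u)$ and
\begin{equation}\label{slice}
h_\theta(w,0)=(\gamma_\theta(w),\eta_\theta(w)),
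\end{equation}
then $\gamma$ is a small map in the variables $w$, and $\eta_\theta=o(1)$.

\begin{lem}\label{reduction}
Let $h$ be small and $F\in\cK$. If $F_0=O(1)$ and $F_\theta\circ h_\theta-F_0=o(1)$, then $F\in\cA$ and $\bar F$ does not depend on $\theta$.
\end{lem}

\begin{proof}
Suppose that $\tau^aF\in\cA$ with $a>0$. Letting $\tau\to0$ we see that the reduction of $\tau^aF$ vanishes for $\theta\in\Theta$. By density it vanishes identically. Hence $F\in\cA$. In the same way $\bar F_\theta=\bar F_0$ for $\theta\in\Theta$, and so for all $\theta$.
\end{proof}

\subsection{Charts}

\begin{defn}
A \emph{chart} from a weight $\beta'$ to a weight $\beta$ is a map $\phi\in(\cA_d)^d$ such that
\begin{enumerate}
\item $\bar\phi$ does not depend on $\theta$, and $\bar\phi(0)=0$;
\item the matrix $A=\tau^\beta(\partial\phi/\partial x)\tau^{-\beta'}$ belongs to $\cA$, and $\bar A$ does not depend on $\theta$ and is invertible at $0$.
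\end{enumerate}
A small map $h$ of weight $\beta$ \emph{lifts to $\phi$} if $h_\theta\circ\phi_0=\phi_\theta\circ h'_\theta$ for a small map $h'$ of weight $\beta'$.
\end{defn}

Charts can be composed, and so can liftings. If $h$ lifts to $\phi$, a relation between $F_\theta\circ h_\theta$ and $F_0$ gives the same relation for $F\circ\phi$ and $h'$.

In the coordinates $\tau^{\beta'}x$ and $\tau^\beta x$ the derivative of $\phi_\theta$ is $A$. On a small convex neighbourhood it is close to a constant invertible matrix. Hence $\phi_\theta$ is uniformly bi-Lipschitz from $|\cdot|_{\beta'}$ to $|\cdot|_\beta$. Moreover, the image of a ball of radius $\rho$ contains the ball of radius $c\rho$ around the image of its centre.

By the same formula for the derivative, the maps
\begin{equation}\label{limitchart}
v\longmapsto\tau^{\beta-\beta'_*}\big(\phi_0(\tau^{\beta'_*-\beta'}v)-\phi_0(0)\big)
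\end{equation}
converge to an analytic diffeomorphism germ of $(\R^d,0)$.

\begin{lem}\label{criterion}
Let $h$ be small and let $\phi$ be a chart. Suppose that there are maps $\tilde h_\theta=\id+o(1)$ such that
$$|h_\theta\circ\phi_0-\phi_\theta\circ\tilde h_\theta|_\beta=o(\tau^{\beta'_*}).$$
Then $h$ lifts to $\phi$.
\end{lem}

\begin{proof}
By the above properties $h'_\theta=\phi_\theta\inv\circ h_\theta\circ\phi_0$ is defined and $|h'_\theta-\tilde h_\theta|_{\beta'}=o(\tau^{\beta'_*})$. So $h'_\theta=\id+o(1)$. Integrating $A$ along segments we get
\begin{align*}
\tau^\beta\big(\phi_0(x)-\phi_0(y)\big)&=B\,\tau^{\beta'}(x-y),\\
\tau^\beta\big(\phi_\theta(h'_\theta x)-\phi_\theta(h'_\theta y)\big)&=B'\tau^{\beta'}(h'_\theta x-h'_\theta y).
\end{align*}
The matrices $B,B'$ are uniformly invertible, and $B'=B+o(1)$ because $\bar A$ does not depend on $\theta$. The left-hand sides differ by $o(|x-y|_{\beta'})$ since $h$ is small. This gives the second estimate of \eqref{smallmap} for $h'$.
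\end{proof}

In particular $h$ lifts to every chart with $\beta'=\beta$ whose reduction is a local diffeomorphism: take $\tilde h_\theta=\phi_\theta\inv\circ h_\theta\circ\phi_0$.

\subsection{Rescaled Taylor coefficients}
Put $x\oplus v=x+\tau^{\beta_*-\beta}v$ and $\Delta_i=\tau^{\beta_*-\beta_i}\partial/\partial x_i$. The operators $\Delta_i$ preserve $\cA$, and
$$F(x\oplus v)=\sum_\alpha\Delta^\alpha F(x)\,v^\alpha/\alpha!\,.$$
For $0<\rho\le1$ and an integer $D$ define the vectors
$$T_\rho F=\big(\rho^{|\alpha|}\Delta^\alpha F\big)_{0\le|\alpha|\le D},\qquad T^+_\rho F=\big(\rho^{|\alpha|}\Delta^\alpha F\big)_{1\le|\alpha|\le D}.$$
The estimates of the next lemma are uniform in $\rho$, so $\rho$ may depend on $\tau$ and $x$.

\begin{lem}\label{taylor}
Let $F\in\cK$ and let $D$ be large enough. There is $\eps>0$ with the following properties.
\begin{enumerate}
\item[(a)] For complex $v$ with $|v|\le\eps$,
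$$|T_\rho F_\theta(x\oplus\rho v)-T_\rho F_\theta(x)|\le C|v|\,|T^+_\rho F_\theta(x)| .$$
This holds for all $\theta$ near $0$.
\item[(b)] If $h$ is small and $F_\theta\circ h_\theta-F_0=o(|F_0|)$, then
$$(T_\rho F_\theta)\circ h_\theta-T_\rho F_0=o(|T_\rho F_0|).$$
\item[(c)] If $h$ is small and $F_\theta\circ h_\theta-F_0=o(\tau^\mu)$, then
$$(T^+_\rho F_\theta)\circ h_\theta-T^+_\rho F_0=o(\tau^\mu+|T^+_\rho F_0|).$$
\end{enumerate}
\end{lem}

\begin{proof}
For (a) we may assume that $F\in\cA$. The components of all $\Delta^\alpha F$, $|\alpha|\ge1$, lie in one Noetherian ring $\R\{\tau^{1/j},\theta,x\}$. Let $D$ be such that those with $|\alpha|\le D$ generate the same ideal $I$ as all of them. Write
$$F(x\oplus v)=\sum_{|\alpha|\le D}\Delta^\alpha F(x)\frac{v^\alpha}{\alpha!}+\sum_{|\alpha|=D+1}v^\alpha\Phi_\alpha ,$$
where the $\Phi_\alpha$ are convergent series whose coefficients with respect to $v$ lie in $I$. By Krull's intersection theorem they lie in $I\,\R\{\tau^{1/j},\theta,x,v\}$. It follows that
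$$|F_\theta(x\oplus\rho v)-F_\theta(x)|\le C|T^+_\rho F_\theta(x)|$$
on a complex ball $|v|\le3\eps$. Cauchy's inequalities give (a).

For (b) consider the functions of $v$
$$f(v)=F_0(x\oplus\rho v),\qquad f'(v)=F_\theta(h_\theta(x)\oplus\rho v),$$
and let $M=|T_\rho F_0(x)|+|T_\rho F_\theta(h_\theta(x))|$. By (a), $f$ and $f'$ are $O(M)$ on a complex ball. By \eqref{smallmap},
$$h_\theta(x\oplus\rho v)=h_\theta(x)\oplus\rho(v+o(1))$$
on a fixed real ball. Hence $f'-f=o(M)$ there. By Montel's theorem and the identity theorem, the derivatives of $f'-f$ at $0$ are $o(M)$. Thus the two vectors in (b) differ by $o(M)$, and (b) follows.

For (c) apply the same argument to $f-f(0)$ and $f'-f'(0)$, with $T^+_\rho$ in place of $T_\rho$ and with $\tau^\mu$ added to $M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lifting of small maps}\label{lifting}

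A small map may move a tiny ball far away from itself. We show that if it preserves $F$, then the ball lies in a box that is moved only slightly and on which $F$ is no larger than on the ball.

\begin{prop}\label{lift}
Let $h$ be a small map of weight $\beta$, and let $F\in\cK_d$ be a vector such that
\begin{equation}\label{invariance}
F_\theta\circ h_\theta-F_0=o(|F_0|).
\end{equation}
Let $b(\tau)\in\R^d$ be a Puiseux arc tending to $0$, and let $\sigma\ge\beta_*$ and $\mu$ be rational. Suppose that, for some $\eps>0$,
\begin{equation}\label{ball}
F_0=O(\tau^\mu)\quad\text{on the ball }|x-b|_\beta\le\eps\tau^\sigma .
\end{equation}
Then $h$ lifts to a chart $\phi$ from a weight $\beta'$ such that
$$\beta'_*\le\sigma,\qquad\phi_0(0)=b,\qquad F_0\circ\phi_0=O(\tau^\mu).$$
\end{prop}

\begin{proof}
We use induction on $d$. There is nothing to prove if $d=0$ or $F_0=0$. After a translation $b=0$. Suppose that $h$ lifts to a chart $\phi$ with $\phi_0(0)=b$ and $\beta'_*\le\sigma$. Then $F\circ\phi$ again satisfies \eqref{invariance} and \eqref{ball}, with the arc $0$, and it suffices to prove the proposition for $F\circ\phi$. We may also multiply $F$ by a power of $\tau$, changing $\mu$ accordingly.

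For $F\in\cA$ let $m(F)$ be the order at $v=0$ of $\lim F_0(0\oplus v)$. This is the order of the restriction of $\bar F_0$ to the subspace of the short variables. If $\tau^{-\kappa}F\circ\phi\in\cA$, then by \eqref{limitchart}
\begin{equation}\label{order}
m(\tau^{-\kappa}F\circ\phi)=\operatorname{ord}_{v=0}\ \lim_{\tau\to0}\tau^{-\kappa}F_0\big(\phi_0(0)+\tau^{\beta'_*-\beta}v\big).
\end{equation}

\smallskip
\emph{Step 1. Reduction to the case $F\in\cA$, $m(F)<\infty$.}
Write $x=(w,u)$, where $w$ are the long variables and $u$ the short ones, and use the notation \eqref{slice}. Put $G(w)=T_1F(w,0)$. By Lemma \ref{taylor}(a), $G_0(0)\ne0$; let $|G_0(0)|\asymp\tau^\kappa$. Since $\eta_\theta=o(1)$, parts (a) and (b) of that lemma give
$$G_\theta\circ\gamma_\theta-G_0=o(|G_0|).$$
Part (a) also shows that $G_0=O(\tau^\kappa)$ for $|w|_\beta\le\eps\tau^{\beta_*}$.

There are fewer than $d$ long variables. By induction $\gamma$ lifts to a chart $\psi$, with weights at most $\beta_*$, such that $\psi_0(0)=0$ and $G_0\circ\psi_0=O(\tau^\kappa)$. Denote the lift by $\gamma'$. Let $\phi(w,u)=(\psi(w),u)$, where $u$ keeps the weight $\beta_*$. By \eqref{smallmap}, up to errors $o(\tau^{\beta_*})$ in the norm $|\cdot|_\beta$,
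$$h_\theta(\psi_0(w),u)\approx h_\theta(\psi_0(w),0)+(0,u)\approx\phi_\theta(\gamma'_\theta(w),u).$$
So $h$ lifts to $\phi$ by Lemma \ref{criterion}.

By Lemma \ref{taylor}(a), $F_0\circ\phi_0=O(\tau^\kappa)$. By Lemma \ref{reduction}, $\tau^{-\kappa}F\circ\phi$ belongs to $\cA$ and its reduction does not depend on $\theta$. The limit in \eqref{order} is not zero by the choice of $\kappa$. This completes the reduction.

\smallskip
We now argue by a second induction, on $m=m(F)$. If $m=0$ or $\sigma=\beta_*$, then $F_0$ does not tend to $0$ uniformly on the ball in \eqref{ball}. Hence $\mu\le0$ and we may take $\phi=\id$. So let $m\ge1$ and $\sigma>\beta_*$.

\smallskip
\emph{Step 2. Maximal contact.}
After reordering the variables and rotating the short ones, we may assume that $u=x_d$ is short and that $\partial_u^m\bar f(0)\ne0$ for a component $f$ of $F$. From now on $w=(x_1,\dots,x_{d-1})$. The equation $\partial_u^{m-1}f=0$ defines a hypersurface $u=\zeta(\tau,\theta,w)$. Here $\zeta\in\cA$, $\bar\zeta$ does not depend on $\theta$, and $\bar\zeta(0)=0$.

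Since $u$ is short, $(w,u)\mapsto(w,u+\zeta)$ is a chart from $\beta$ to $\beta$, and $h$ lifts to it. By \eqref{order} it does not change $m$. In the new coordinates the arc is $b=(0,u_0(\tau))$, and
\begin{equation}\label{contact}
\partial_u^{m-1}f=u\cdot(\text{a unit of }\cA).
\end{equation}

For $|\alpha|<m$ the series $\Delta^\alpha F$ vanishes at $(\tau,\theta,x)=0$. Therefore the positive function
$$\rho(w)=\max\Big\{\tau^{\sigma-\beta_*},\ |u_0|,\ \max_{|\alpha|<m}|\Delta^\alpha F_0(w,0)|^{1/(m-|\alpha|)}\Big\}$$
is at most $1$ near the origin. Take $D\ge m$. We have $T_\rho F_0(w,0)=O(\rho^m)$, so Lemma \ref{taylor}(b) gives
\begin{equation}\label{coefficients}
\Delta^\alpha F_\theta(h_\theta(w,0))-\Delta^\alpha F_0(w,0)=o(\rho^{m-|\alpha|}),\qquad|\alpha|\le m .
\end{equation}
Write $h_\theta(w,0)$ as in \eqref{slice}. From \eqref{contact} and \eqref{coefficients} we obtain
\begin{equation}\label{eta}
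\eta_\theta(w)=o(\rho(w)).
\end{equation}
By \eqref{coefficients}, $\Delta^\alpha F_\theta(h_\theta(w,0))=O(\rho^{m-|\alpha|})$ for $|\alpha|\le m$. Taylor's formula in $u$ and \eqref{eta} now show that \eqref{coefficients} remains true, for $|\alpha|<m$, with $(\gamma_\theta(w),0)$ in place of $h_\theta(w,0)$.

Let $G\in\cA_{d-1}$ be the vector with components
$$\tau^{(\sigma-\beta_*)m!},\qquad u_0^{m!},\qquad\big(\Delta^\alpha f'(w,0)\big)^{m!/(m-|\alpha|)},$$
where $|\alpha|<m$ and $f'$ runs over the components of $F$. Then $|G_0|\asymp\rho^{m!}$, and we have shown that $G_\theta\circ\gamma_\theta-G_0=o(|G_0|)$.

\smallskip
\emph{Step 3. Blowing-up.}
Let $\rho(0)\asymp\tau^\kappa$, so that $0<\kappa\le\sigma-\beta_*$, and put $\sigma_1=\beta_*+\kappa$. By Taylor's formula at the origin, $\rho(w)=O(\tau^\kappa)$ for $|w|_\beta\le\tau^{\sigma_1}$. By the induction on $d$, applied to $G$, the map $\gamma$ lifts to a chart $\psi$ with weights at most $\sigma_1$ such that
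$$\psi_0(0)=0,\qquad\rho\circ\psi_0=O(\tau^\kappa).$$
Denote the lift by $\gamma'$. Put
$$\phi(w,u)=(\psi(w),\,u_0+\tau^\kappa u)$$
and give the new variable $u$ the weight $\sigma_1$. This is a chart with $\beta'_*=\sigma_1\le\sigma$ and $\phi_0(0)=b$.

Since $u_0=O(\tau^\kappa)$, the point $\phi_0(w,u)$ is at distance $O(\tau^{\sigma_1})$ from $(\psi_0(w),0)$ in the norm $|\cdot|_\beta$. By \eqref{smallmap} and \eqref{eta},
$$|h_\theta(\phi_0(w,u))-\phi_\theta(\gamma'_\theta(w),u)|_\beta=o(\tau^{\sigma_1}).$$
Hence $h$ lifts to $\phi$. Taylor's formula in $u$ gives $F_0\circ\phi_0=O(\tau^{\kappa m})$. By Lemma \ref{reduction}, $F'=\tau^{-\kappa m}F\circ\phi$ belongs to $\cA$ and its reduction does not depend on $\theta$.

\smallskip
\emph{Step 4. The order drops.}
The limit
$$Q(v)=\lim_{\tau\to0}\tau^{-\kappa m}F_0(0\oplus\tau^\kappa v)$$
is a polynomial map of degree at most $m$. By \eqref{contact}, for its component corresponding to $f$, the derivative of order $m-1$ in $v_d$ is a nonzero multiple of $v_d$. By \eqref{order}, $m(F')$ is the order of $Q$ at the point $(0,v_0)$, where $v_0=\lim\tau^{-\kappa}u_0$. So $m(F')\le m$.

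If $m(F')<m$, we conclude by the induction on $m$. If $m(F')=m$, then $v_0=0$ and $Q$ has no terms of degree less than $m$. This means that all the terms in the definition of $\rho(0)$, except the first, are $o(\tau^\kappa)$. Hence $\kappa=\sigma-\beta_*$, that is $\sigma=\beta'_*$, and this case was settled above.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Almost critical values}\label{critical}

\subsection{Invariance under small maps}

\begin{prop}\label{value}
Let $h$ be a small map, let $Z\in\cK_d$ be a scalar, and let $\mu\in\Q$. Suppose that
$$Z_\theta\circ h_\theta-Z_0=o(\tau^\mu),\qquad\partial_xZ(\tau,0,0)=O(\tau^\mu).$$
Then $\partial_\theta Z(\tau,0,0)=o(\tau^\mu)$.
\end{prop}

\begin{proof}
We use induction on $d$. If $d=0$, the coefficients of $\tau^a$ in $Z$, for $a\le\mu$, take on $\Theta$ the same values as at $0$. So they are constant, and the claim follows.

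Let $d\ge1$. Let $\sigma\ge\beta_*$ be the least number such that $T^+_\rho Z_0(0)=O(\tau^\mu)$ for $\rho=\tau^{\sigma-\beta_*}$. It is rational. By Lemma \ref{taylor}(a) and (c), the vector
$$F=(\tau^\mu,\,T^+_\rho Z)$$
satisfies the assumptions of Proposition \ref{lift} with $b=0$. Let $\phi$ be the resulting chart, $\beta'$ its weight and $A$ its matrix. By Lemma \ref{reduction}, $F\circ\phi\in\tau^\mu\cA$.

We claim that $\beta'_*=\sigma$. Suppose that $\beta'_j<\sigma$ for all $j$. If $\sigma=\beta_*$ and $x_i$ is short, then the entries $\tau^{\sigma-\beta'_j}\partial_j\phi_i$ of the $i$-th row of $A$ tend to $0$. This is impossible.

If $\sigma>\beta_*$, then by minimality $|\rho^{|\alpha|}\Delta^\alpha Z_0(0)|\asymp\tau^\mu$ for some $\alpha$ with $1\le|\alpha|\le D$. We have $|\alpha|\ge2$, because
$$\rho\Delta_iZ_0(0)=\tau^{\sigma-\beta_i}\partial_iZ_0(0)=o(\tau^\mu).$$
So $|\rho\Delta_if(0)|\asymp\tau^\mu$ for some $i$ and some component $f$ of $F_0$. On the other hand the chain rule reads
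\begin{equation}\label{chain}
\tau^{\sigma-\beta'_j}\,\partial_j(f\circ\phi)=\sum_iA_{ij}\,(\rho\Delta_if)\circ\phi .
\end{equation}
At $\theta=0$, $x=0$ the left-hand side is $o(\tau^\mu)$ for every $j$. Since $\bar A$ is invertible, this is a contradiction. The claim is proved.

So we may assume that the last variable $u$ of the chart has weight $\sigma$. Let $Z'=Z\circ\phi$. Formula \eqref{chain}, with $Z$ in place of $f$, shows that $\partial_uZ'\in\tau^\mu\cA$. Write the lift of $h$ as in \eqref{slice}. Since $\eta_\theta=o(1)$,
$$Z'_\theta(\gamma_\theta(w),0)-Z'_0(w,0)=o(\tau^\mu).$$
Moreover $\partial_wZ'(\tau,0,0)=O(\tau^\mu)$, since $\phi\in\cA$ and $\phi_0(0)=0$. By induction $\partial_\theta Z'(\tau,0,0)=o(\tau^\mu)$. Finally, at $\theta=0$, $x=0$,
$$\partial_\theta Z'=\partial_\theta Z+\partial_xZ\cdot\partial_\theta\phi .$$
Here $\partial_\theta\phi=o(1)$ because $\bar\phi$ does not depend on $\theta$. The proposition follows.
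\end{proof}

\subsection{Configurations}
Let $f_\theta:(\R^n,0)\to(\R^l,0)$ be an analytic family. A dot will denote the derivative at $\theta=0$ in a fixed direction.

\begin{prop}\label{config}
Let $c\in(\cK_0)^l$, with $c(\tau,0)=0$. Suppose that for each $\theta\in\Theta$ there is a flat diffeomorphism $h_\theta$ such that, for all small $\tau\in\cT$,
$$f_\theta\circ h_\theta=f_0+c(\tau,\theta)\quad\text{on }\{\tau/4\le|p|\le4\tau\}.$$
Let $\mathbf p(\tau)$, $\mathbf a(\tau)$ be subanalytic and such that $\Lambda_{f_0}(\tau,\mathbf p,\mathbf a)=O(\tau^\mu)$, $\mu\in\Q$. Then, as $\tau\to0$,
$$\sum_ia_i\cdot\big(\dot f(p_i)-\dot c\big)=o(\tau^\mu).$$
\end{prop}

\begin{proof}
The space $\R^d$ of tuples $\xi=(\xi_i)$ carries two Euclidean norms: the standard one and $\|\cdot\|=\|\cdot\|_{\tau,\mathbf p(\tau)}$. Choose a subanalytic basis $e_1(\tau),\dots,e_d(\tau)$ that is orthonormal for the first and orthogonal for the second. Let $\|e_j\|\asymp\tau^{-\beta_j}$, and put $\xi(x)=\sum_jx_j\tau^{\beta_j}e_j$. Then
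$$|\xi(x)|=|x|_\beta,\qquad\|\xi(x)\|\asymp|x| .$$
Since $|\xi|\le\tau^k\|\xi\|$, we have $\beta_j\ge k\ge1$. So for small $x$ the points $p_i+\xi_i(x)$ lie in $\{\tau/4\le|p|\le4\tau\}$. Define $\hat h_\theta$ by
$$p_i+\xi_i(\hat h_\theta(x))=h_\theta(p_i+\xi_i(x))\quad\text{for all }i .$$

We check that $\hat h$ is small. The second estimate of \eqref{smallmap} holds because $Dh_\theta$ tends to the identity at the origin. For the first, \eqref{whitney} gives a field $v$ with $v(p_i)=\xi_i(x)$ and $\|v\|_\tau=O(1)$. On the ball $|p|\le3\tau$ we have $D^j(\id+v)=O(\tau^{1-j})$ for $0\le j\le k$. By the chain rule, the field
$$(h_\theta-\id)\circ(\id+v)$$
has there derivatives of order $j\le k$ of size $o(\tau^{k-j})$. Its value at $p_i$ is $\xi_i(\hat h_\theta(x))-\xi_i(x)$. Cutting it off and using \eqref{whitney} again, we get $\hat h_\theta(x)-x=o(1)$.

Now put
$$Z(\tau,\theta,x)=\sum_ia_i\cdot\big(f_\theta(p_i+\xi_i(x))-c(\tau,\theta)\big)\in\cK_d .$$
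Then $Z_\theta\circ\hat h_\theta=Z_0$ and $\partial_xZ(\tau,0,0)=O(\Lambda_{f_0}(\tau,\mathbf p,\mathbf a))$. We conclude by Proposition \ref{value}.
\end{proof}

\begin{cor}\label{infinitesimal}
Suppose that $f_\theta$ is flatly equivalent to $f_0$ for all $\theta\in\Theta$. Then $\dot f(p)$ lies in the image of $Df_0(p)$ for small $p\ne0$. If $Df_0$ is surjective off the origin, then $\dot f=Df_0\,v$ with $v\in o_k(k)$.
\end{cor}

\begin{proof}
By subsection \ref{finite} it suffices to show that $\nu_{f_0,\dot f}\to0$. Otherwise this subanalytic function is bounded below by a positive constant. Lemma \ref{linear}(c) then gives $\mathbf p$ and $\mathbf a$ with $\sum a_i\cdot\dot f(p_i)=1$ and $\Lambda_{f_0}=O(1)$. This contradicts Proposition \ref{config} with $c=0$ and $\mu=0$.
\end{proof}

Theorem \ref{family} is the case of one parameter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

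\section{Proofs of Theorems \ref{exponent} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{exponent}]
(1)$\Rightarrow$(2) is Lemma \ref{flow}, since the infimum defining $L_k$ is attained. (2)$\Rightarrow$(3) is clear.

Assume (3) and fix a rational number $q>L$. Let $\tau_j=100^{-j}$. Let $\chi$ be a smooth function supported in $[1/10,10]$ and equal to $1$ on $[1/8,8]$, and put
$$\psi(p)=\sum_{j\text{ even}}\tau_j^{\,q}\,\chi(|p|/\tau_j).$$
Then $\psi\in\bigcap_io_i(L)$. On $\{\tau_j/8\le|p|\le8\tau_j\}$ it equals $\tau_j^q$ for $j$ even and $0$ for $j$ odd.

Let $\Theta$ be the set of pairs $\theta=(t,P)\in\R^l\times\cP$ such that $g\circ P\circ h_\theta=g+\psi\,t$ for some flat $h_\theta$. By (3) it projects onto $\R^l$. Let $W$ and $\theta_0=(t_0,P_0)$ be given by Lemma \ref{generic}. We use analytic coordinates on $W$ centred at $\theta_0$, and consider the family $f_\theta=g\circ P$. Its central member is $g_0=g\circ P_0$. For $\theta\in\Theta\cap W$,
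$$f_\theta\circ(h_\theta\circ h_{\theta_0}\inv)=g_0+(\psi\circ h_{\theta_0}\inv)\,(t-t_0).$$
Thus Proposition \ref{config} applies twice: with $\cT=\{\tau_j\,;\ j\text{ even}\}$ and $c=\tau^q(t-t_0)$, and with $\cT=\{\tau_j\,;\ j\text{ odd}\}$ and $c=0$.

Let $e$ be a basis vector of $\R^l$ and suppose that $\nu_{g_0,e}\ge\tau^{-q}$ for small $\tau$. Lemma \ref{linear}(c) gives $\mathbf p$ and $\mathbf a$ with $\sum a_i\cdot e=1$ and $\Lambda_{g_0}=O(\tau^q)$. Choose a direction tangent to $W$ in which $\dot t=e$. The two applications give
$$\sum a_i\cdot\dot f(p_i)-\tau^q=o(\tau^q),\qquad\sum a_i\cdot\dot f(p_i)=o(\tau^q).$$
The sum is the same Puiseux series in both, so this is absurd. Hence $\nu_{g_0,e}=O(\tau^{-q})$ for all $e$, and $L_k(g_0)\le q$ by \eqref{Lnu}. An analytic change of coordinates does not affect $L_k$, so $L_k(g)\le q$. Letting $q\to L$ we obtain (1).

Finally, let $g'=g\circ h$ be analytic, where $h$ is a $C^k$ diffeomorphism. Since $g'+\varphi=(g+\varphi\circ h\inv)\circ h$, condition (2) for $g$ implies condition (3) for $g'$. So $L_k(g')\le L_k(g)$, and equality holds by symmetry.
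\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (2) says that $L_k(z)\le r$. By \eqref{whitney} and \eqref{Lnu}, so does (3). The $C^r$ germs with zero $r$-jet form the class $o_r(r)$, and
$$\bigcap_jo_j(r)\subset o_r(r)\subset o_k(r).$$
By Theorem \ref{exponent}, (1) is also equivalent to $L_k(z)\le r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{smooth}}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. We say that an analytic germ $g$ \emph{satisfies} (M) if every $H\in\mathcal H$ is of the form $Dg\,v$, with $v$ of class $C^k$ and $v(0)=0$. The same then holds for every analytic $H$ with zero $r$-jet. Hence (M) is invariant under analytic changes of coordinates.

\subsection{Proof of (3)$\Rightarrow$(4)}
We first show that some element of $z+\mathcal H$ satisfies (M). Let $\Theta$ be the set of pairs $\theta=(H,P)\in\mathcal H\times\cP$ such that $f_\theta=(z+H)\circ P$ is flatly equivalent to $z$. It projects onto $\mathcal H$. Take $W$ and $\theta_0=(H_0,P_0)$ as in Lemma \ref{generic}, and put $g_1=z+H_0$. Every $\dot H\in\mathcal H$ is the projection of a vector $(\dot H,\dot P)$ tangent to $W$, and in this direction
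$$\dot f=\dot H\circ P_0+(Dg_1\circ P_0)\,\dot P .$$
By Corollary \ref{infinitesimal}, $\dot H(p)$ lies in the image of $Dg_1(p)$ for small $p\ne0$. So $Dg_1$ is surjective off the origin. By the same corollary $\dot f=(Dg_1\circ P_0)\,DP_0\,v$ with $v\in o_k(k)$. Therefore
$$\dot H=Dg_1\cdot\big((DP_0\,v-\dot P)\circ P_0\inv\big),$$
and $g_1$ satisfies (M).

In particular, for each monomial $p^\alpha$ of degree $r+1$ there is a matrix $V_\alpha\in O_k(1)$ such that $Dg_1\,V_\alpha=p^\alpha I$. Then $\sum p^\alpha V_\alpha/\sum p^{2\alpha}$ is a right inverse of $Dg_1$ in $O_k(-r)$. So $L_k(g_1)\le r+k$. By (3) and the invariance of $L_k$,
\begin{equation}\label{bound}
L_k(g)\le r+k\quad\text{for all }g\in z+\mathcal H .
\end{equation}

Now fix any $g\in z+\mathcal H$. This time let $\Theta$ be the set of pairs $\theta=(H,P)$ such that $g\circ P\circ h_\theta=g+H$ for some flat $h_\theta$. Take new $W$ and $\theta_0=(H_0,P_0)$ as in Lemma \ref{generic}, and put
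$$g_0=g\circ P_0,\qquad K=H-H_0,\qquad f_\theta=g\circ P-K .$$
For $\theta\in\Theta$ and $h=h_\theta\circ h_{\theta_0}\inv$ we have
$$f_\theta\circ h=g_0+\big(K\circ h_{\theta_0}\inv-K\circ h\big).$$
Since $K$ is homogeneous of degree $r+1$ and both diffeomorphisms are flat, the term in brackets belongs to $o_k(r+k)$. By \eqref{bound} and Lemma \ref{flow}, $f_\theta$ is flatly equivalent to $g_0=f_{\theta_0}$. For every $\dot H\in\mathcal H$, Corollary \ref{infinitesimal} now gives
$$(Dg\circ P_0)\,\dot P-\dot H=Dg_0\,v,\qquad v\in o_k(k).$$
Thus $\dot H=Dg_0\big((DP_0)\inv\dot P-v\big)$. So $g_0$ satisfies (M), and hence so does $g$. \qed

\subsection{Proof of (4)$\Rightarrow$(1)}
We follow Mather's argument \cite{mather} in a suitable ring. Let $\cB$ consist of the sums of a smooth germ and an element of $o_k(k-1)$. It is a ring of germs that are continuous at the origin. Let $\fm$ be its ideal generated by the coordinates $p_1,\dots,p_n$. It consists exactly of the $C^k$ germs vanishing at $0$. Indeed $p_i\,o_k(k-1)\subset o_k(k)$, and every $u\in o_k(k)$ equals $\sum p_i\,(p_iu/|p|^2)$.

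Write a smooth realisation of $z$ as $z+H+R$, where $H\in\mathcal H$ and $R$ has zero $(r+1)$-jet. Put $g_t=z+t(H+R)$. It suffices to show that, for each $t_0\in[0,1]$, the germs $g_t$ with $t$ near $t_0$ are $C^k$ equivalent.

Let $(H_\alpha)$ be a basis of $\mathcal H$. By (4) there are fields $v_\alpha$ with components in $\fm$ such that $D(z+t_0H)v_\alpha=H_\alpha$. Then
\begin{align*}
Dg_t\,v_\alpha&=H_\alpha+(t-t_0)\,DH\,v_\alpha+t\,DR\,v_\alpha\\
&=\sum_{\alpha'}\big(\delta_{\alpha\alpha'}+(t-t_0)B_{\alpha\alpha'}+tB'_{\alpha\alpha'}\big)H_{\alpha'},
\end{align*}
with $B_{\alpha\alpha'}\in\cB$ and $B'_{\alpha\alpha'}\in\fm$. The matrix in brackets is invertible for $(t,p)$ near $(t_0,0)$. By Cramer's rule each entry of its inverse is the sum of a smooth function of $(t,p)$ and a function that belongs to $o_k(k-1)$ uniformly in $t$.

Since $H+R$ is a combination of the $H_\alpha$ with smooth coefficients, we obtain a field $X_t=\sum b_\alpha(t,\cdot)\,v_\alpha$, with coefficients of the same form, such that
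$$Dg_t\,X_t=-\partial_tg_t,\qquad X_t(0)=0 .$$
Its derivatives in $p$ of order at most $k$ are continuous in $(t,p)$. The flow of $X_t$ gives the required equivalences. \qed

\subsection{Proof of Corollary \ref{allclasses}}
Suppose that $z$ is sufficient in $C^s$ maps. Then it is sufficient in $C^\infty$ maps. Theorem \ref{main}, applied to $z$ as an $s$-jet, gives $L_k(z)\le s$.

Conversely, assume these two conditions. Let $f$ be a $C^s$ realisation of $z$ and let $g$ be its Taylor polynomial of degree $s$. Then $g$ is $C^k$ equivalent to $z$, so $L_k(g)=L_k(z)\le s$. By Theorem \ref{main}, $f$ is $C^k$ equivalent to $g$.

For polynomial $g$ and $\varphi$ of bounded degree, $\nu_{g,\varphi}(\tau)$ is semialgebraic in $\tau$ and the coefficients. By \eqref{Lnu} the condition $L_k(z)\le s$ is semialgebraic. By Lemma \ref{linear}, $g$ satisfies (M) if and only if for each $H\in\mathcal H$ there is a polynomial field $\Pi$ of degree at most $k$, with $\Pi(0)=0$, such that $\nu_{g,\,H-Dg\,\Pi}\to0$. For the direct implication take for $\Pi$ the $k$-jet of $v$. For the converse note that the condition makes $Dg$ surjective off the origin. The last assertion of the corollary now follows from the Tarski--Seidenberg theorem. \qed

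%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
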